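\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Quadratic uniformity of the M\"obius function]{A short proof of the quadratic uniformity of the M\"obius function over $\Fq[t]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bienvenu and L\^e proved that, for odd $q$, the correlation of the M\"obius function with any quadratic phase on the polynomials of degree less than $n$ over $\Fq$ is $O(q^{-n^c})$. Mili\'cevi\'c and Ran{\dj}elovi\'c later obtained a power saving. Both proofs rest on structure theorems from additive combinatorics. We replace these by a three-term identity and obtain the explicit bound $O_{\epsilon,q}(q^{(-1/56+\epsilon)n})$. The linear and Hankel cases are included. The only deep input is the Riemann hypothesis for $L$-functions over $\Fq[t]$, which is needed for linear phases.
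\end{abstract}

\maketitle

\section{Introduction}

Fix a power $q=p^s$ of a prime $p$, and write $G_n$ for the space of polynomials in $\Fq[t]$ of degree less than $n$. The M\"obius function $\mu(f)$ is $(-1)^k$ when $f$ is a nonzero constant times a product of $k$ distinct monic irreducibles, and is $0$ for all other $f$. Its counterpart in the integers is orthogonal to linear phases, by Davenport \cite{Dav}, and to quadratic phases and nilsequences, by Green and Tao \cite{GTquad,GTnil}. Bienvenu and L\^e \cite{BL} established three results of this kind over $\Fq[t]$. We give short proofs of all three.

The first concerns linear phases. Porritt \cite{Por} found a similar result independently.

\begin{theorem}\label{thm:lin}
For every $\epsilon>0$ and every character $\xi$ of the additive group $G_n$,
\[
\sum_{f\in G_n}\mu(f)\xi(f)\ll_{\epsilon,q}q^{(3/4+\epsilon)n}.
\]
\end{theorem}

The second is the main theorem. Put $e_p(x)=\exp(2\pi ix/p)$.

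\begin{theorem}\label{thm:quad}
Let $p>2$. For every $\epsilon>0$ and every polynomial $P:G_n\to\Fp$ of degree at most $2$ on the $\Fp$-vector space $G_n$,
\[
\sum_{f\in G_n}\mu(f)e_p(P(f))\ll_{\epsilon,q}q^{(55/56+\epsilon)n}.
\]
\end{theorem}

If $\chi$ is an additive character of $\Fq$ and $Q\in\Fq[x_0,\ldots,x_{n-1}]$ has degree at most $2$, then $\chi(Q(f))=e_p(\Tr(cQ(f)))$ for some $c\in\Fq$, where $\Tr:\Fq\to\Fp$ is the trace. So Theorem \ref{thm:quad} contains \cite[Theorem 2]{BL}, which bounds the sum for such phases by $O_q(q^{n-n^c})$ with an absolute constant $c>0$. Since we allow every quadratic polynomial over $\Fp$, the inverse theorem of \cite{GTinv} also gives $\|\mu\|_{U^3(G_n)}=o(1)$ for every odd $q$. In \cite{BL} this was deduced for prime $q$.

The third result holds in every characteristic. For a Laurent series $\alpha\in\Fq((1/t))$, let $(\alpha)_{-1}$ be its coefficient of $t^{-1}$, and put $e(\alpha)=e_p(\Tr((\alpha)_{-1}))$.

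\begin{theorem}\label{thm:hankel}
For every $\epsilon>0$ and all $\alpha,\beta\in\Fq((1/t))$,
\[
\sum_{f\in G_n}\mu(f)e(\alpha f^2+\beta f)\ll_{\epsilon,q}q^{(55/56+\epsilon)n}.
\]
\end{theorem}

Let $B$ be the symmetric bilinear form attached to $P$. As in \cite{BL}, Vaughan's identity leads to the form
\begin{equation}\label{eq:T}
T(a,b,x,y)=B(ax,by)+B(ay,bx),
\end{equation}
and the difficulty is to show that $T$ is equidistributed when $B$ has large rank. Bienvenu and L\^e do this with the bilinear Bogolyubov theorem \cite{BLbog}, in the strong form due to Hosseini and Lovett \cite{HL}, followed by a count of isotropic vectors and an induction over blocks of the matrix of $B$. Meilin \cite{Mei} reached higher degrees by means of the comparison between partition rank and analytic rank. Mili\'cevi\'c and Ran{\dj}elovi\'c \cite{MR} proved a power saving for all degrees less than $p$; they write their proof over $\Fp$ and remark that it works over any finite field. They pass from $T$ to $B$ using a theorem that finds varieties of low codimension inside dense multilinear varieties, together with dependent random choice, directional convolutions, and a special basis supplied by the Chevalley--Warning theorem.

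In degree $2$ none of these tools is needed. Four factors can be split into two pairs in three ways, and \eqref{eq:T} is the sum of two of the three resulting terms. Permuting the variables gives the other two such sums. As $p$ is odd, we can solve for a single term:
\[
T(a,c,b,z)+T(b,c,a,z)-T(a,b,c,z)=2B(ab,cz).
\]
This is the manipulation familiar from the formula for the Christoffel symbols. On the right, $B$ is evaluated at two independent products, and products are well spread out by the divisor bound. One extra factor takes care of variables of unequal degrees.

This identity and its use in Section \ref{sec:typeII} are the contribution of the present paper. The overall strategy and the reduction to \eqref{eq:T} are those of \cite{BL}, which adapts \cite{GTquad}. Working directly with the bias of $T$ is an idea of \cite{MR}. Lemma \ref{lem:lovett} and the shifting argument by which we apply it are due to Lovett \cite{Lov}. The proof of Theorem \ref{thm:lin} is a condensed version of the one in \cite{BL}. We prove everything we use from these papers. Unlike \cite{Mei,MR}, our argument is specific to degree $2$.

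Section \ref{sec:prelim} contains the background. Sections \ref{sec:char} and \ref{sec:exp} prove Theorem \ref{thm:lin}. Section \ref{sec:quad} reduces Theorem \ref{thm:quad} to a type II estimate, which is proved in Section \ref{sec:typeII}. Theorem \ref{thm:hankel} is deduced in Section \ref{sec:hankel}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and basic facts}
Let $A_n$ be the set of monic polynomials of degree $n$, so that $\abs{A_n}=\abs{G_n}=q^n$. The letter $\pi$ denotes a monic irreducible. The von Mangoldt function $\Lambda$ equals $\deg\pi$ on the positive powers of $\pi$ and vanishes elsewhere; it satisfies $\sum_{f\in A_j}\Lambda(f)=q^j$ for $j\geq1$. The symbol $\E$ denotes an average. We write $X\lesssim Y$ if $\abs{X}\ll_{\epsilon,q}q^{\epsilon n}Y$ for every $\epsilon>0$.

By Parseval's identity and the Cauchy--Schwarz inequality, a $1$-bounded function $F$ on a finite abelian group $H$ has an expansion into characters
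\begin{equation}\label{eq:fourier}
F=\sum_{\lambda}\widehat F(\lambda)\lambda,\qquad \sum_\lambda|\widehat F(\lambda)|\leq\abs{H}^{1/2}.
\end{equation}

\subsection{$L$-functions of Hayes characters}
Let $g\in A_m$ and $l\geq0$. The first $l$ coefficients of $t^N+a_1t^{N-1}+\cdots+a_N$ are $a_1,\ldots,a_l$, with $a_i=0$ for $i>N$. Two monic polynomials are equivalent modulo $R_{l,g}$ if they are congruent modulo $g$ and share their first $l$ coefficients. This relation respects multiplication, and the classes coprime to $g$ form an abelian group $H_{l,g}$ of order at most $q^{l+m}$ \cite[Section 8]{Hay}. For a character $\lambda$ of $H_{l,g}$, put $\lambda(f)=0$ when $(f,g)\neq1$, and let
\[
\calL(z,\lambda)=\sum_{f\text{ monic}}\lambda(f)z^{\deg f}=\prod_\pi\bigl(1-\lambda(\pi)z^{\deg\pi}\bigr)^{-1}.
\]
We quote Weil's Riemann hypothesis in the following form (\cite[Lemma 8.2]{Hay} and \cite[Chapitre 2]{Rhin}): if $\lambda$ is not principal, then
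\begin{equation}\label{eq:RH}
\calL(z,\lambda)=\prod_{i=1}^{D}(1-\gamma_iz)\quad\text{with } D<l+m\text{ and }\abs{\gamma_i}\leq q^{1/2}.
\end{equation}

\subsection{The bias of a multilinear form}
Here linearity is over $\Fp$. For finite vector spaces $V_1,\ldots,V_d$ and a map $F:V_1\times\cdots\times V_d\to\Fp$, put $\bias F=\E\,e_p(F)$. If $F$ is multilinear, its bias is the probability that $F(v_1,\ldots,v_{d-1},\cdot)$ vanishes identically. It then lies in $[0,1]$ and does not change when $F$ is multiplied by a nonzero scalar. A bilinear form of rank $j$ has bias $p^{-j}$.

\begin{lemma}[{Lovett \cite[Lemma 2.1]{Lov}}]\label{lem:lovett}
Let $F=\sum_{I\subseteq\{1,\ldots,d\}}F_I$, where $F_I$ is a multilinear form in the variables $(v_i)_{i\in I}$. Then $\abs{\bias F}\leq\bias F_{\{1,\ldots,d\}}$.
\end{lemma}

\begin{proof}
Let $F'$ be the sum of the $F_I$ with $1\in I$. Once $v_2,\ldots,v_d$ are fixed, $F-F'$ is constant and $\E_{v_1}e_p(F')$ is $0$ or $1$. Hence $\abs{\bias F}\leq\bias F'$. Repeat this with $v_2,\ldots,v_d$ in turn.
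\end{proof}

\subsection{The divisor bound}
Let $\tau(f)$ count the monic divisors of $f\neq0$. Then
\begin{equation}\label{eq:tau}
\tau(f)\lesssim1\qquad(\deg f\leq n).
\end{equation}
Indeed, $\tau(f)q^{-\epsilon\deg f}=\prod_{\pi^j\|f}(j+1)q^{-\epsilon j\deg\pi}$. Each factor is $O_\epsilon(1)$, and is at most $1$ unless $\pi$ is one of the finitely many irreducibles with $q^{\epsilon\deg\pi}<2$.

\section{Character sum estimates}\label{sec:char}

\begin{lemma}\label{lem:char}
Let $g\in A_m$, and suppose that $l+m\leq n$ and $N\leq n$. Every character $\lambda$ of $H_{l,g}$ satisfies $\sum_{f\in A_N}\mu(f)\lambda(f)\lesssim q^{n/2}$.
\end{lemma}

\begin{proof}
Put $\delta=1$ if $\lambda$ is principal and $\delta=0$ otherwise. The sum is the coefficient of $z^N$ in
\[
\frac1{\calL(z,\lambda)}=(1-qz)^\delta\exp\Bigl(-\sum_{j\geq1}\frac{c_jz^j}{j}\Bigr),\qquad c_j=\sum_{f\in A_j}\Lambda(f)(\lambda(f)-\delta).
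\]
Trivially $\abs{c_j}\leq q^j$. Also $\abs{c_j}\leq nq^{j/2}$: if $\delta=0$ then $c_j=-\sum_i\gamma_i^j$ by \eqref{eq:RH}, and if $\delta=1$ then $\abs{c_j}\leq\sum_{\pi\mid g}\deg\pi\leq m$. For $0<\epsilon<1$, a weighted geometric mean of the two bounds gives $\abs{c_j}\leq n^{1-\epsilon}q^{(1+\epsilon)j/2}$. So the series converges for $\abs z<q^{-(1+\epsilon)/2}$, and it is $O_\epsilon(n^{1-\epsilon})$ on the circle $\abs z=q^{-1/2-\epsilon}$. By Cauchy's estimate, the coefficient of $z^N$ has modulus at most $(1+q)q^{(1/2+\epsilon)n}\exp(O_\epsilon(n^{1-\epsilon}))$.
\end{proof}

\section{Exponential sum estimates}\label{sec:exp}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
After sorting polynomials by degree and leading coefficient, it is enough to show that $\sum_{f\in A_n}\mu(f)\xi(f)\lesssim q^{3n/4}$ for all $n\geq1$ and all characters $\xi$ of $G_{n+1}$.

Let $h=\lfloor n/2\rfloor$. Sending $g$ to the character $x\mapsto\xi(gx)$ is a homomorphism from $G_{h+1}$ to the dual of $G_h$, which is a smaller group. Rescaling a nonzero element of the kernel, we get $g\in A_m$ with $m\leq h$ such that $\xi$ is trivial on $gG_h$. Put $l=n-h-m\geq0$. Two elements of $A_n$ that are equivalent modulo $R_{l,g}$ differ by an element of $gG_h$, so $\xi$ takes the same value on them.

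A squarefree monic $f$ is uniquely of the form $dw$ with $d\mid g$ monic and $(w,g)=1$. Therefore
\[
\sum_{f\in A_n}\mu(f)\xi(f)=\sum_{\substack{d\mid g\\ d\text{ monic}}}\mu(d)\sum_{\substack{w\in A_{n-\deg d}\\(w,g)=1}}\mu(w)\xi(dw).
\]
In the inner sum, $\xi(dw)$ is a function of the class of $w$ in $H_{l,g}$; we extend it by zero to the classes that do not occur. By \eqref{eq:fourier} and Lemma \ref{lem:char}, the inner sum is $\lesssim q^{(l+m)/2+n/2}\lesssim q^{3n/4}$, since $l+m=\lceil n/2\rceil$. There are $\tau(g)\lesssim1$ values of $d$.
\end{proof}

\section{Quadratic phases and Vaughan's identity}\label{sec:quad}

In this section and the next, $p$ is odd.

\subsection{Quadratic phases}
We may drop the constant term of $P$ and write $P(f)=B(f,f)+L(f)$, where $B$ is symmetric and $\Fp$-bilinear and $L$ is $\Fp$-linear. Put $\Phi=e_p\circ P$, and define the real number $r\in[0,n]$ by
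\[
K=\{f\in G_n: B(f,\cdot)=0\},\qquad \abs K=q^{n-r}.
\]
Thus $B$ has rank $sr$ over $\Fp$.

The function $e_p(B(f,f))$ is defined on $G_n/K$, a group of order $q^r$. Expanding it by \eqref{eq:fourier} and applying Theorem \ref{thm:lin}, we get
\begin{equation}\label{eq:low}
\sum_{f\in G_n}\mu(f)\Phi(f)\lesssim q^{3n/4+r/2}.
\end{equation}
For large $r$ we use the following standard bound.

\begin{lemma}[Gauss sums]\label{lem:gauss}
If $B'$ is a symmetric bilinear form and $L'$ is a linear form on a finite $\Fp$-vector space, then $\abs{\E_xe_p(B'(x,x)+L'(x))}^2\leq\bias B'$.
\end{lemma}

\begin{proof}
Expand the square, writing the two variables as $x+y$ and $x-y$. The result is $\E_{x,y}e_p(4B'(x,y)+2L'(y))$, to which Lemma \ref{lem:lovett} applies.
\end{proof}

For $a\in A_k$ with $k<n$, the subspace $aG_{n-k}$ has codimension $sk$ in $G_n$ over $\Fp$. The restriction of $B$ to it therefore has rank at least $sr-2sk$, and Lemma \ref{lem:gauss} gives the type I estimate
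\begin{equation}\label{eq:typeI}
\abs{\E_{x\in G_{n-k}}\Phi(ax)}\leq q^{k-r/2}.
\end{equation}
The type II estimate, proved in Section \ref{sec:typeII}, is as follows.

\begin{proposition}\label{prop:typeII}
Let $k,l\geq1$ with $k+l=n+1$. For all $1$-bounded functions $\alpha$ on $G_k$ and $\beta$ on $G_l$,
\[
\E_{a\in G_k,\,x\in G_l}\,\alpha(a)\beta(x)\Phi(ax)\lesssim q^{-\min(k,l,r)/12}.
\]
\end{proposition}

\subsection{Application of Vaughan's identity}

\begin{proof}[Proof of Theorem \ref{thm:quad}]
If $r\leq13n/28$, then \eqref{eq:low} is enough. Suppose that $r>13n/28$, and put $u=3n/14$.

The arithmetic functions below vanish at $0$ and are invariant under multiplication by $\Fq^\times$. Let $\one$ be the indicator function of the nonzero polynomials, and let $*$ be Dirichlet convolution, taken over monic divisors. Write $\mu=\mu_1+\mu_2$, with $\mu_1$ supported in degrees at most $u$ and $\mu_2$ in degrees greater than $u$. Since $\mu*\one$ is the identity for $*$, expanding $(\mu-\mu_1)*(\mu-\mu_1)*\one$ gives Vaughan's identity
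\[
\mu=2\mu_1-(\mu_1*\mu_1)*\one+\mu_2*(\mu_2*\one).
\]
The first term contributes $O_q(q^u)$ to our sum. Up to sign, each of the other two contributes $\sum_{0\leq k<n}S_k$, where
\[
S_k=\sum_{a\in A_k}\sum_{x\in G_{n-k}}\alpha(a)\beta(x)\Phi(ax)
\]
and $(\alpha,\beta)$ is $(\mu_1*\mu_1,\one)$ or $(\mu_2,\mu_2*\one)$. In both cases $\abs\alpha,\abs\beta\leq\tau\lesssim1$.

If $k\leq u$, then only the first pair contributes. By \eqref{eq:typeI}, allowing for the missing term $x=0$,
\[
S_k\lesssim q^{n+k-r/2}+q^k\lesssim q^{n+u-r/2}\leq q^{55n/56}.
\]
If $k>u$, then $S_k=0$ unless $n-k>u$ as well. Indeed, $\mu_1*\mu_1$ is supported in degrees at most $2u<n-u$, and $\mu_2*\one$ in degrees greater than $u$. Extend $\alpha$ by zero from $A_k$ to $G_{k+1}$, and apply Proposition \ref{prop:typeII} on $G_{k+1}\times G_{n-k}$. Since $r>u$, it gives $S_k\lesssim q^{n-u/12}=q^{55n/56}$. Summing over $k$ finishes the proof.
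\end{proof}

\section{Using the three-term identity}\label{sec:typeII}

\begin{proof}[Proof of Proposition \ref{prop:typeII}]
By symmetry we may assume that $k\leq l$. Call the average $S$, and regard $T$, defined in \eqref{eq:T}, as a multilinear form on $W=G_k\times G_k\times G_l\times G_l$. Below, $a,b,c$ range over $G_k$ and $x,z$ over $G_l$.

\medskip
\emph{Step 1: removing the weights.}
Apply the Cauchy--Schwarz inequality in $x$, and write the two resulting copies of $a$ as $a+b$ and $a-b$. This gives
\[
\abs S^2\leq\E_{a,b}\abs{\E_x\Phi(ax+bx)\overline{\Phi(ax-bx)}}
=\E_{a,b}\abs{\E_xe_p\bigl(2T(a,b,x,x)+2L(bx)\bigr)}.
\]
The form $T$ is symmetric in its last two variables. So a second use of Cauchy--Schwarz, followed by Lemma \ref{lem:gauss}, yields
\begin{equation}\label{eq:step1}
\abs S^4\leq\bias T.
\end{equation}

\emph{Step 2: isolating one term.}
Fix $g\in A_{l-k}$, so that $gG_k\subseteq G_l$. Consider the points
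\[
w_1=(a,c,gb,z),\qquad w_2=(b,c,ga,z),\qquad w_3=(a,b,gc,z)
\]
of $W$. Since $B$ is symmetric,
\begin{align*}
T(w_1)&=B(gab,cz)+B(gbc,az),\\
T(w_2)&=B(gab,cz)+B(gac,bz),\\
T(w_3)&=B(gac,bz)+B(gbc,az),
\end{align*}
and hence
\begin{equation}\label{eq:identity}
T(w_1)+T(w_2)-T(w_3)=2B(gab,cz).
\end{equation}
Averages over $W$ are invariant under translation, so
\[
(\bias T)^3=\E_{v_1,v_2,v_3\in W}\,\E_{a,b,c,z}\,e_p\bigl(T(v_1+w_1)+T(v_2+w_2)-T(v_3+w_3)\bigr).
\]
Fix $v_1,v_2,v_3$ and expand the phase. It becomes a sum of multilinear forms in subsets of the variables $a,b,c,z$, and the part involving all four is \eqref{eq:identity}. By Lemma \ref{lem:lovett},
\begin{equation}\label{eq:step2}
(\bias T)^3\leq\E_{a,b}\,\rho(gab),\qquad\text{where }\ \rho(f)=\E_{c,z}\,e_p(B(f,cz)).
\end{equation}
For each $f\in G_n$, the number $\rho(f)$ is the bias of a bilinear form in $(c,z)$, so $0\leq\rho(f)\leq1$.

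\medskip
\emph{Step 3: counting products.}
Average \eqref{eq:step2} over $g\in A_{l-k}$. There are $q^{n+1}$ triples $(g,a,b)$. A proportion at most $2q^{-k}$ of them have $gab=0$, and each nonzero $f\in G_n$ equals $gab$ for at most $q\tau(f)^2$ of them. As $\rho$ is nonnegative, \eqref{eq:tau} gives
\[
(\bias T)^3\lesssim q^{-k}+\E_{f\in G_n}\rho(f).
\]
By orthogonality, $\E_f\rho(f)$ is the proportion of the $q^{n+1}$ pairs $(c,z)$ for which $cz\in K$. Again a proportion at most $2q^{-k}$ have $cz=0$, and each nonzero $f\in K$ equals $cz$ for at most $q\tau(f)$ pairs. Thus $\E_f\rho(f)\lesssim q^{-k}+\abs Kq^{-n}=q^{-k}+q^{-r}$. Together with \eqref{eq:step1}, this shows that
\[
\abs S^{12}\leq(\bias T)^3\lesssim q^{-k}+q^{-r}.\qedhere
\]
\end{proof}

\section{The Hankel case}\label{sec:hankel}

\begin{proof}[Proof of Theorem \ref{thm:hankel}]
The map $f\mapsto\Tr((\alpha f^2+\beta f)_{-1})$ is a polynomial of degree at most $2$ over $\Fp$. If $p$ is odd, Theorem \ref{thm:quad} applies. If $p=2$, the map is additive, and Theorem \ref{thm:lin} gives a stronger bound.
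\end{proof}

\end{document}
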